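\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Di}{{\mathbb D}}
\newcommand{\Bo}{{\mathbb B}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\oX}{\overline X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\ \ \ \ \ $\Box$\medskip}

\title{Projective Modules and Extension of Matrices\\ over $H^{\infty}$ on the Ball and the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the algebra of bounded holomorphic functions on the ball or the polydisk in $\Co^n$ is projective free only for $n=1$. For $n\ge5$ it is not even Hermite: some left invertible column of length three cannot be extended to an invertible matrix. Both results come from homotopically nontrivial spheres of dimensions $2,\dots,n$ which we construct in the maximal ideal space.
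\end{abstract}

\section{Introduction.}

For a complex manifold $X$ we write $H^\infty(X)$ for the uniform algebra of bounded holomorphic functions on $X$, $\M(X)$ for its maximal ideal space with the Gelfand topology, and $\hat f\in C(\M(X))$ for the Gelfand transform of $f$. A bounded domain $X$ is identified with the set of its point evaluations, and $cl(X)$ is the closure of this set in $\M(X)$.

A commutative unital ring is {\em projective free} if all its finitely generated projective modules are free. It is {\em Hermite} if every left invertible matrix over it can be extended, by adding columns, to an invertible square matrix. The first property implies the second. For a commutative Banach algebra both are properties of vector bundles on the maximal ideal space, see [Li], [BS]. The latter paper also explains their role in control theory.

For the unit disk $\Di$ the algebra $H^\infty(\Di)$ has both properties, see [T], [Br3]. Su\'arez [Su] showed that $\dim\M(\Di)=2$ and $H^2(\M(\Di),\Z)=0$. Brudnyi solved the extension problem, with uniform bounds, on all unbranched coverings of a Carath\'eodory hyperbolic Riemann surface of finite type [Br1], and proved projective freeness for a class of infinitely connected plane domains [Br2].

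We consider the same two problems for the unit ball $\Bo_n$ and the polydisk $\Di^n$. To our knowledge neither had been decided for any $n\ge2$. Our main results are the following.

\begin{Th}\label{t1}
Let $X=\Bo_n$ or $\Di^n$, $n\ge2$. There is an idempotent $2\times2$ matrix over $H^\infty(X)$ whose range is not a free module. Thus $H^\infty(\Bo_n)$ and $H^\infty(\Di^n)$ are projective free if and only if $n=1$.
\end{Th}

\begin{Th}\label{t2}
Let $X=\Bo_n$ or $\Di^n$, $n\ge5$. There are $f_j,g_j\in H^\infty(X)$ with
$$f_1g_1+f_2g_2+f_3g_3\equiv1$$
such that $(f_1,f_2,f_3)^t$ is not a column of any matrix in $GL_3(H^\infty(X))$. Thus $H^\infty(X)$ is not Hermite.
\end{Th}

The Bezout equation here is solvable by construction, so the obstruction is not a failure of the corona theorem. In fact it is located in $cl(X)$, as the next result shows. Theorems \ref{t1} and \ref{t2} will be deduced from it.

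\begin{Th}\label{t3}
Let $X=\Bo_n$ or $\Di^n$ and $2\le k\le n$. Let $O\subset\Co^N$ be open and let $\alpha:S^k\to O$ be continuous. Then there are a holomorphic map $F:X\to O$ with $F(X)\subset\subset O$ and a continuous map $\beta:S^k\to cl(X)$ such that $\hat F\circ\beta$ is homotopic to $\alpha$ in $O$. If $k=n$, then $F$ can be chosen to extend continuously to all but one of the boundary points of $X$ in $\Co^n$.
\end{Th}

\begin{Cor}\label{c4}
Let $X=\Bo_n$ or $\Di^n$.
\begin{itemize}
\item[(a)] For $2\le k\le n$ some continuous map $\M(X)\to S^k$ has a right homotopy inverse. In particular, every abelian group $A$ is a direct summand of the \v Cech cohomology group $H^k(\M(X),A)$.
\item[(b)] For $n\ge3$ there is $B\in SL_2(H^\infty(X))$ such that, for every $m\ge0$, the matrix $B\oplus I_m$ lies outside the identity component of $GL_{m+2}(H^\infty(X))$. So it is not a product of elementary matrices or of exponentials.
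\end{itemize}
\end{Cor}

The closest earlier results in several variables are positive, and concern larger or smaller algebras. The algebra of all holomorphic functions on $X$ and the algebra of those continuous up to the boundary are projective free, see [BS]. By [Br3, Theorem 1.17] so is the subalgebra of $H^\infty(\Di^n)$ formed by the holomorphic maps with relatively compact image from $\Di$ to the polydisk algebra of $\Di^{n-1}$. For positive results on factorization into elementary matrices see [IK], [DK].

As in [Br1], we treat the extension problem as a topological one. There a bundle on the maximal ideal space is analyzed on an auxiliary compact space in which certain sets are collapsed to points, and uniform bounds are obtained by assembling all instances of the problem into a single one. Our construction has loose analogues of these two devices. The auxiliary space is a cell $P\subset X$ with its boundary collapsed. We place many copies of $P$ in $X$, so that every bounded holomorphic map is almost constant on the boundary of one of them, and then assemble a sequence of such configurations into one map $F$. The proof also uses dominating sequences [BSZ], limits of automorphisms as in Hoffman's theory of parts [H], and sums of peak-type functions with almost disjoint supports, familiar from constructions of inner functions such as [Lo].

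For the real algebra $H^\infty_\R(\Di^n):=\{f\in H^\infty(\Di^n): f(\bar x)=\overline{f(x)}\}$ a simpler argument, comparing area and perimeter as in [BW], settles the extension problem for all $n\ge2$.

\begin{Proposition}\label{p5}
For $n\ge2$ the algebra $H^\infty_\R(\Di^n)$ is not Hermite.
\end{Proposition}

We do not know whether the complex algebras $H^\infty(\Bo_n)$ and $H^\infty(\Di^n)$ are Hermite for $n=2,3,4$. Theorem \ref{t3} cannot decide this, because stably trivial complex bundles on spheres of dimension at most $4$ are trivial.

\section{Auxiliary Results.}

\quad{\bf 2.1.} In this section $X=\Bo_n$ or $\Di^n$, $n\ge2$, and $\oX$ is the closure of $X$ in $\Co^n$. By $A(X)$ we denote the algebra of continuous functions on $\oX$ holomorphic on $X$. Further, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the supremum norm, $x\cdot y:=\sum x_py_p$, and $\T:=\partial\Di$. Every element of the group $\Aut X$ of biholomorphisms extends to a homeomorphism of $\oX$. We set
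$$
\begin{array}{lll}
v:=(1,0,\dots,0),& I:=\{1\}&\text{for the ball},\\
v:=(1,\dots,1),& I:=\{1,\dots,n\}&\text{for the polydisk},
\end{array}
$$
and in both cases
$$
\theta(x):=\prod_{p\in I}(1-x_p),\quad \Pi:=\{x\in\oX:\theta(x)=0\},\quad \Delta_0:=\{\zeta v:\zeta\in\Di\}.
$$

A {\em disk} in $X$ is a set $\gamma(\Delta_0)$ with $\gamma\in\Aut X$, and its {\em boundary circle} is $\gamma(\T v)$. The disks in $\Bo_n$ are the nonempty intersections with complex lines, see [R, Chapter 2]. The disks in $\Di^n$ are the sets $\{(\zeta,\phi_2(\zeta),\dots,\phi_n(\zeta)):\zeta\in\Di\}$ with $\phi_p\in\Aut\Di$. From these descriptions we get
\begin{itemize}
\item[(1)] {\em the boundary circle of a disk has finite intersection with $\Pi$ and with the closure of any other disk.}
\end{itemize}

For $a=r\xi$, where $\xi\in\T$ and $r=1-h\in(0,1)$, put
$$\phi_a(\zeta):=\frac{r-\bar\xi\zeta}{1-r\bar\xi\zeta}.$$
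Define $\Phi_a\in\Aut X$ by $\Phi_a(x):=(\phi_a(x_1),\dots,\phi_a(x_n))$ for the polydisk and by
$$
\Phi_a(x):=\left(\phi_a(x_1),\frac{\sqrt{1-r^2}\,x_2}{1-\bar ax_1},\dots,\frac{\sqrt{1-r^2}\,x_n}{1-\bar ax_1}\right)
$$
for the ball. Then $\Phi_a(\Delta_0)=\Delta_0$ and $\Phi_a^{-1}(0)=av$. For $|\zeta|\le1$ we have $|\xi-\zeta|\le|\xi-r\zeta|+h\le2|\xi-r\zeta|$, and hence
\begin{equation}\label{e1}
|1-\phi_a(\zeta)|=\frac{h\,|1+\bar\xi\zeta|}{|\xi-r\zeta|}\le\frac{4h}{|\xi-\zeta|}.
\end{equation}

{\bf 2.2.} We call $f\in A(X)^N$ {\em admissible} if $f=0$ on $\Delta_0$ and $|f|\le C|\theta|^2$ on $\oX$ for some $C$.

\begin{Lm}\label{l1}
If $F\in A(X)^N$ and $|F|<\tau$ on $\overline\Delta_0\cup\Pi$, then there is an admissible $f$ with $\|f-F\|\le5\tau$.
\end{Lm}
{\bf Proof.} The map $F_1(x):=F(x)-F(x_1v)$ vanishes on $\Delta_0$. Also, $\|F_1-F\|<\tau$, and $|F_1|<2\tau$ on $\Pi$. For $\delta>0$ the functions
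$$u_\delta(x):=\prod_{p\in I}\left(\frac{1-x_p}{1+\delta-x_p}\right)^2$$
are bounded by $1$, and they tend to $1$ uniformly on compact subsets of $\oX\setminus\Pi$ as $\delta\to0$. So $\|u_\delta F_1-F_1\|\le4\tau$ for small $\delta$, and we take $f:=u_\delta F_1$.\eop

The next lemma distributes copies of an admissible map along a circle in $\Delta_0$. A set is {\em $t$-separated} if its points are at mutual distances at least $t$.

\begin{Lm}\label{l2}
Let $f$ be admissible, $L\subset X$ compact and $\varepsilon>0$. There is $R\ge1$ such that for every $h\in(0,1)$ and every $Rh$-separated set $\Xi\subset\T$ the map $S:=\sum_{\xi\in\Xi}f\circ\Phi_{(1-h)\xi}$ has the following properties.
\begin{itemize}
\item[(a)] $S=0$ on $\overline\Delta_0$, and $\dist(S(x),f(\oX))\le\varepsilon$ for all $x\in\oX$.
\item[(b)] $|S\circ\Phi_{(1-h)\xi}^{-1}-f|\le\varepsilon$ on $L$ for all $\xi\in\Xi$.
\item[(c)] Let $J\subset\T$ be closed, let $W$ be an open neighbourhood of $Jv$ in $\oX$, and let $\varepsilon'>0$. If $h$ is small enough, then for every such $\Xi\subset J$ we have $|S|\le\varepsilon'$ outside $W$ and $\Phi_{(1-h)\xi}^{-1}(L)\subset W$ for all $\xi\in\Xi$.
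\end{itemize}
\end{Lm}
{\bf Proof.} We may assume $\Xi\ne\emptyset$. The continuous function $d(x,\xi):=\max_{p\in I}|x_p-\xi|$ on $\oX\times\T$ vanishes only if $x=\xi v$. By (\ref{e1}) there are constants $C_f$, $C_L$ such that for $a=(1-h)\xi$
\begin{equation}\label{e2}
|f(\Phi_a(x))|\le\frac{C_fh^2}{d(x,\xi)^2}\ \ \text{on }\oX,\qquad d(x,\xi)\le C_Lh\ \ \text{on }\Phi_a^{-1}(L).
\end{equation}
Given $x$, let $\xi_x$ be a point of $\Xi$ nearest to $x_1$. Then $d(x,\xi)\ge|\xi-\xi_x|/2$ for all $\xi\in\Xi$. Hence the sum of the norms of the terms of $S(x)$ with $\xi\ne\xi_x$ is at most
$$4C_fh^2\sum_{\xi\ne\xi_x}|\xi-\xi_x|^{-2}\le C_f'R^{-2}.$$
Choose $R>\max(1,2C_L)$ with $C_f'R^{-2}\le\varepsilon$. This gives (a). If $x\in\Phi_{(1-h)\xi}^{-1}(L)$, then $|x_1-\xi|<Rh/2$, so $\xi_x=\xi$. This gives (b). Finally, $d$ has a positive lower bound on $(\oX\setminus W)\times J$, and $\Xi$ has at most $2\pi/h$ points. So (c) follows from (\ref{e2}).\eop

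We will also use the following observation.
\begin{itemize}
\item[(2)] {\em Let $c_0,c_1,\dots\ge0$, and suppose that $c_i\le2^{-i}\varepsilon$ whenever $c_0+\dots+c_{i-1}\ge\varepsilon$. Then $\sum_{l\ne i}c_l\le2\varepsilon$ for some $i$.}
\end{itemize}
Indeed, take the first $i$ with $c_0+\dots+c_i\ge\varepsilon$, or any $i$ if there is no such index.\medskip

{\bf 2.3.} We now construct the map whose copies will be used.

\begin{Proposition}\label{p3}
Let $O\subset\Co^N$ be open, and let $\alpha:S^n=\R^n\cup\{\infty\}\to O$ be continuous with $\alpha(\infty)=0$. There are a map $F_0\in A(X)^N$, a set $P\subset X$ homeomorphic to a closed $n$-dimensional ball, with boundary sphere $bP$, and a countable family $\mathcal D\ni\Delta_0$ of disks, with union $V$, such that
\begin{itemize}
\item[(a)] $F_0(\oX)\subset O$, and $F_0=0$ on $\Pi\cup V\cup bP$;
\item[(b)] for a suitable identification of $P/bP$ with $S^n$, the map induced by $F_0|_P$ is homotopic to $\alpha$ in $O$;
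\item[(c)] $V\cap bP$ is dense in $bP$, and every disk of $\mathcal D$ is joined to $\Delta_0$ by a finite chain of disks of $\mathcal D$ in which consecutive members intersect.
\end{itemize}
\end{Proposition}
{\bf Proof.} After a homotopy we may assume that $\alpha|_{\R^n}$ is smooth and has compact support. Fix $\rho>0$ such that the closed $2\rho$-neighbourhood of $\alpha(S^n)$ lies in $O$. Put $X_\R:=X\cap\R^n$. Let $\Sigma$ be the unit sphere of $\R^n$ for the ball, and the set of $x\in\oX$ with some $x_p=\pm1$ for the polydisk. In both cases $\Pi\subset\Sigma$.

We will first find a homeomorphism $e:X_\R\to\R^n$ and $U\in A(X)^N$ such that, with $u:=\alpha\circ e$,
\begin{equation}\label{e3}
|U-u|\le\rho\ \text{ on }X_\R,\quad \dist(U,\alpha(S^n))\le\rho\ \text{ on }\oX,\quad U=0\ \text{ on }\Sigma.
\end{equation}
Then we will multiply $U$ by a function vanishing on the boundary of a large polytope.

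{\em The polydisk.} We use the coordinates $s_p=\log\frac{1+x_p}{1-x_p}$. In them $X$ is the product of the strips $|\im s_p|<\pi/2$, and $X_\R=\R^n$. Put $e(s):=\varepsilon s$ and
\begin{equation}\label{e4}
U(s):=\pi^{-n/2}\int_{\R^n}\alpha(\varepsilon t)\exp(-(s-t)\cdot(s-t))\,dt.
\end{equation}
The normalized kernel has integral $1$ and modulus at most $C\exp(-|\re s-t|^2)$. Since $\alpha$ is Lipschitz, $|U(s)-\alpha(\varepsilon\re s)|\le C'\varepsilon$. Since $\alpha$ has compact support, $U(s)\to0$ uniformly as $|\re s|\to\infty$. Thus $U\in A(X)^N$, and (\ref{e3}) holds for a small $\varepsilon$, which we fix.

For $T>0$ put
$$
\psi(s):=\prod_{p<q}\ \prod_{\pm,\pm}\tanh\frac{T\pm s_p\pm s_q}{4},
$$
$$
P:=\{s\in\R^n:|s_p|+|s_q|\le T\ \text{for all }p<q\}.
$$
On $\oX\setminus\Sigma$ we have $|\psi|\le1$, and $\psi\to1$ uniformly on compact subsets as $T\to\infty$. Hence $F_0:=\psi U$, extended by zero to $\Sigma$, belongs to $A(X)^N$, and $\|F_0-U\|\le\rho$ for large $T$.

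For $t\in\R^n$ and $\sigma\in\{\pm1\}^n$ the set $\{t+\zeta\sigma:|\im\zeta|<\pi/2\}$ is a disk. Each facet of $P$ lies in a hyperplane $\pm s_p\pm s_q=T$, and $F_0$ vanishes on its complexification. The vectors $\sigma$ parallel to this hyperplane span its direction space. So any two points of a facet are joined by a finite chain of disks on which $F_0=0$.

{\em The ball.} Consider the bilinear form $[z,w]:=z_0w_0-\sum_{p=1}^nz_pw_p$ on $\Co^{n+1}$. Its real isometries act on $X$ through the homogeneous coordinates $(1,x)$. We call the resulting automorphisms real. They preserve $\Sigma$, and they act on $X_\R$ as the isometries of the Klein model of hyperbolic space, with invariant measure $d\mu=(1-|y|^2)^{-(n+1)/2}dy$. The kernel
$$
\kappa(x,y):=\left(\frac{(1-x\cdot x)(1-y\cdot y)}{(1-x\cdot y)^2}\right)^n,\qquad x\in\oX,\ y\in X_\R,
$$
is invariant under real automorphisms. So $\int\kappa(x,y)\,d\mu(y)$, which is holomorphic in $x\in X$, equals a constant $c>0$ on $X_\R$ and therefore on $X$.

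Let $e$ be $\varepsilon$ times the inverse of the hyperbolic exponential map at $0$. It is $\varepsilon$-Lipschitz from the hyperbolic to the Euclidean metric. Put
$$U(x):=\frac1c\int_{X_\R}u(y)\,\kappa(x,y)\,d\mu(y).$$
As $u$ has compact support, $U\in A(X)^N$ and $U=0$ on $\Sigma$.

Every $x\in X$ can be written as $g(it)$, where $g$ is a real automorphism and $t\in X_\R$. To see this, multiply $(1,x)$ by a unimodular number so that the resulting vector $z=z'+iz''$ has $[z,z]\ge0$. Then $[z',z'']=0$, $[z',z']\ge[z'',z'']$ and $[z',z']+[z'',z'']=1-|x|^2>0$. So $[z',z']>0$, and a real isometry takes $z'$ to a multiple of $(1,0)$ and $z''$ into $\{0\}\times\R^n$. For real $x$ we may take $t=0$.

Now $|\kappa(it,y)|\le2^n(1-|y|^2)^n$. Writing $\ell(y)$ for the hyperbolic distance from $0$ to $y$, we get by invariance
$$
|U(x)-u(g(0))|\le C\varepsilon\int_{X_\R}\ell(y)(1-|y|^2)^n\,d\mu(y)=C'\varepsilon .
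$$
So (\ref{e3}) holds for a small $\varepsilon$, which we fix.

For small $\delta>0$ let $\Omega$ be a maximal $\delta$-separated subset of $\Sigma$. Put
$$
t_\omega(x):=\left(\frac{2\delta^2}{1+\delta^2-x\cdot\omega}\right)^n,\qquad \psi:=\prod_{\omega\in\Omega}(1-t_\omega),
$$
$$
P:=\{x\in\R^n:x\cdot\omega\le1-\delta^2\ \text{for all }\omega\in\Omega\}.
$$
The polytope $P$ contains the real ball of radius $1-\delta^2$. It lies in $X_\R$, since every $x\in\Sigma$ satisfies $x\cdot\omega\ge1-\delta^2/2$ for some $\omega\in\Omega$. On $\oX$ we have $\re(1-x\cdot\omega)\ge|x-\omega|^2/2$, whence
$$|t_\omega(x)|\le\left(\frac{4\delta^2}{2\delta^2+|x-\omega|^2}\right)^n .$$
A ball of radius $r\ge\delta$ contains at most $C(r/\delta)^{n-1}$ points of $\Omega$. Therefore $\sum_\omega|t_\omega|$ is bounded independently of $\delta$, and it tends to $0$ uniformly on compact subsets of $\oX\setminus\Sigma$ as $\delta\to0$. So the functions $\psi$ are uniformly bounded and tend to $1$ uniformly on these subsets. Since $U=0$ on $\Sigma$, the map $F_0:=\psi U$ satisfies $\|F_0-U\|\le\rho$ for small $\delta$. It vanishes on the complex hyperplanes $x\cdot\omega=1-\delta^2$. Hence any two points of a facet of $P$ lie in a disk on which $F_0=0$.

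{\em Conclusion in both cases.} By (\ref{e3}), $F_0(\oX)\subset O$. Let $B\subset\R^n$ be a closed ball centred at $0$ which contains the support of $\alpha$. Taking $T$ large or $\delta$ small, we may assume that $e^{-1}(B)$ lies in the interior of $P$. The maps $F_0|_P$ and $u|_P$ vanish on $bP$ and differ by at most $2\rho$. So the linear homotopy between them stays in $O$ and is fixed on $bP$. As $e$ is radial and $P$ is convex, there is a radial homeomorphism of the interior of $P$ onto $\R^n$ which agrees with $e$ on $e^{-1}(B)$. It identifies $P/bP$ with $S^n$ and $u|_P$ with $\alpha$. This proves (b).

Next, some $g\in\Aut X$ preserves $\Sigma$, takes $0$ into $bP$, and takes $\Delta_0$ onto a disk on which $F_0=0$. For the polydisk take the translation by $(T,0,\dots,0)$ in the coordinates $s$. For the ball take a real automorphism which carries $0$ to a point of a facet and the real $x_1$-axis into the hyperplane of this facet. Replacing $F_0$ and $P$ by $F_0\circ g$ and $g^{-1}(P)$, we obtain $0\in bP$ and $F_0=0$ on $\Delta_0\cup\Sigma\cup bP$.

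Since $n\ge2$, the set $bP$ is connected. Hence each of its points is joined to $0$ by a finite chain of disks on which $F_0=0$. Let $\mathcal D$ consist of $\Delta_0$ and of such chains for a countable dense subset of $bP$. Then (a) and (c) hold.\eop

{\bf 2.4.} Fix $F_0$, $P$, $\mathcal D$ and $V$ as in Proposition \ref{p3}, and put $K:=F_0(\oX)$. Note that $0\in K$. The main step of the construction is

\begin{Proposition}\label{p4}
Let $Q\subset V$ be finite, $\eta>0$, $\tau>0$ and $m\ge0$. There are $F\in A(X)^N$ and nonempty finite sets $\G_0=\{{\rm id}\},\G_1,\dots,\G_m\subset\Aut X$ such that
\begin{itemize}
\item[(A)] $\dist(F,K)<\tau$ on $\oX$, and $|F|<\tau$ on $\overline\Delta_0\cup\Pi$;
\item[(B)] $|F\circ\gamma-F_0|<\tau$ on $P$ for all $\gamma\in\G_0\cup\dots\cup\G_m$;
\item[(C)] for all $s<m$, $\gamma\in\G_s$, $x\in Q$ and $g\in H^\infty(X)$ with $\|g\|\le1$,
$$|g(\gamma(x))|\le\max_{\gamma'\in\G_{s+1}}|g(\gamma'(0))|+\eta .$$
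\end{itemize}
\end{Proposition}
{\bf Proof.} We fix $Q$ and $\eta$, and prove the statement for all $\tau$ by induction on $m$. For $m=0$ take $F=F_0$.

Put $\varepsilon:=\tau/10$, and let $F,\G_0,\dots,\G_m$ satisfy (A)--(C) with $\varepsilon$ in place of $\tau$. By Lemma \ref{l1} there is an admissible $f$ such that
\begin{equation}\label{e5}
\dist(f,K)<6\varepsilon\ \text{ on }\oX,\qquad |f\circ\gamma-F_0|<6\varepsilon\ \text{ on }P
\end{equation}
for all $\gamma\in\G_0\cup\dots\cup\G_m$. Let $L$ be the union of the sets $\gamma(P)$ over these $\gamma$. Take $R$ from Lemma \ref{l2} for $f$, $L$ and $\varepsilon$.

Choose finitely many distinct disks $D_j=\gamma_j(\Delta_0)$ of $\mathcal D$ which cover $Q$ and include $\Delta_0$. By (1) the sets
$$
B_j:=\Big\{\xi\in\T:\gamma_j(\xi v)\in\Pi\cup\bigcup_{j'\ne j}\overline D_{j'}\Big\}
$$
are finite. Let $j(1),j(2),\dots$ be a sequence in which each index $j$ occurs infinitely often, and put
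$$J_i:=\{\xi\in\T:|\xi-b|\ge1/i\ \text{for all }b\in B_{j(i)}\}.$$

Starting with $S_0:=F_0$, we define maps $S_i\in A(X)^N$ and finite sets $\Lambda_i\subset\Aut X$, $i\ge1$, such that
\begin{equation}\label{e6}
|S_i|\le2^{-i}\varepsilon\quad\text{on}\quad P\cup\Pi\cup\bigcup_j\overline D_j .
\end{equation}
Suppose that this has been done for the indices less than $i$. Let $j=j(i)$ and
$$
W_i:=\Big\{x\in\oX:\sum_{l=0}^{i-1}|S_l(x)|<\varepsilon\Big\}\setminus\Big(P\cup\Pi\cup\bigcup_{j'\ne j}\overline D_{j'}\cup\bigcup_{l=1}^{i-1}\bigcup_{\lambda\in\Lambda_l}\lambda(L)\Big).
$$
This set is open in $\oX$. It contains $\gamma_j(J_iv)$, by (\ref{e6}), the equality $F_0|_{\overline D_j}=0$ and the definition of $J_i$. For $0<h_i<1/i$ let $\Xi_i$ be a maximal $Rh_i$-separated subset of $J_i$, and set
$$
\Lambda_i:=\{\gamma_j\circ\Phi^{-1}_{(1-h_i)\xi}:\xi\in\Xi_i\},\qquad S_i:=\sum_{\lambda\in\Lambda_i}f\circ\lambda^{-1}.
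$$
By Lemma \ref{l2}(c), applied to $\gamma_j^{-1}(W_i)$, we can choose $h_i$ so that
\begin{equation}\label{e7}
|S_i|\le2^{-i}\varepsilon\ \text{ outside }W_i,\qquad \lambda(L)\subset W_i\ \text{ for all }\lambda\in\Lambda_i .
\end{equation}
Since $S_i=0$ on $\overline D_j$, inequality (\ref{e6}) holds for $i$ as well.

We claim that for large $i_0$ the set $\Lambda:=\Lambda_1\cup\dots\cup\Lambda_{i_0}$ satisfies
\begin{equation}\label{e8}
|g(x)|\le\max_{\lambda\in\Lambda}|g(\lambda(0))|+\eta\quad\text{for } x\in Q,\ g\in H^\infty(X),\ \|g\|\le1.
\end{equation}
Otherwise Montel's theorem yields $x\in Q$ and $g\in H^\infty(X)$ with $|g(x)|\ge b+\eta$, where $b$ is the supremum of $|g(\lambda(0))|$ over $\lambda\in\bigcup_i\Lambda_i$. Choose $j$ with $x\in D_j$. The function $\zeta\mapsto g(\gamma_j(\zeta v))$ belongs to $H^\infty(\Di)$. Its modulus is at most $b$ at the points $(1-h_i)\xi$ with $\xi\in\Xi_i$ and $j(i)=j$. By the maximality of $\Xi_i$, each point of $\T\setminus B_j$ is within $(R+1)h_i$ of such a point for all large $i$ with $j(i)=j$, and so is a nontangential limit of them. By Fatou's theorem the boundary values of our function have modulus at most $b$ almost everywhere. Hence $|g(x)|\le b$, a contradiction.

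Fix such an $i_0$ and define
$$
F':=S_0+S_1+\dots+S_{i_0},
$$
$$
\G_0':=\{{\rm id}\},\qquad \G'_{s+1}:=\{\lambda\circ\gamma:\lambda\in\Lambda,\ \gamma\in\G_s\},\quad 0\le s\le m.
$$
We check (A)--(C) for these objects.

By (\ref{e7}), observation (2) applies to the numbers $|S_i(x)|$. So $F'(x)$ is within $2\varepsilon$ of $0$ or of one of the $S_i(x)$. With Lemma \ref{l2}(a) and (\ref{e5}) this gives $\dist(F',K)<9\varepsilon$. By (\ref{e6}), $|F'-F_0|<\varepsilon$ on $P\cup\Pi\cup\overline\Delta_0$. This proves (A), and also (B) for $\G_0'$.

Let $\lambda\in\Lambda_i$ with $i\le i_0$. By (\ref{e7}) the set $\lambda(L)$ lies in $W_i$, and it is disjoint from $W_l$ for $l>i$. Hence $|F'-S_i|\le2\varepsilon$ on $\lambda(L)$. By Lemma \ref{l2}(b), $|F'\circ\lambda-f|\le3\varepsilon$ on $L$. Together with (\ref{e5}) this gives (B) for the sets $\G'_{s+1}$.

Finally, (C) for $\G_0'$ is (\ref{e8}). For $\lambda\circ\gamma\in\G'_{s+1}$ with $s<m$, it follows from the induction hypothesis applied to $g\circ\lambda$.\eop

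\begin{Cor}\label{c5}
In the setting of Proposition \ref{p4} let $m\ge1$, and let $G:X\to\Co^M$ be holomorphic with $\|G\|\le1$. Then there is $\gamma\in\G_0\cup\dots\cup\G_m$ such that
$$|G(\gamma(x))|\le|G(\gamma(0))|+\eta+1/m\quad\text{for all }x\in Q.$$
\end{Cor}
{\bf Proof.} The numbers $b_s:=\max_{\gamma\in\G_s}|G(\gamma(0))|$ lie in $[0,1]$. So $b_{s+1}\le b_s+1/m$ for some $s<m$. Take $\gamma\in\G_s$ at which $b_s$ is attained, and apply (C) to the functions $w\cdot G$ with $|w|=1$.\eop

\section{Proofs of the Main Results.}

\quad{\bf 3.1. Proof of Theorem \ref{t3}.} It suffices to consider $k=n$. Indeed, let $X'$ be the ball or the polydisk in $\Co^k$, and let $F$, $\beta$ be the required maps for $X'$. Then we compose $F$ with the coordinate projection $X\to X'$, and $\beta$ with the map $cl(X')\to cl(X)$ induced by the embedding $x\mapsto(x,0)$.

After a translation of $O$ we may assume $\alpha(\infty)=0$. We use the notation of section 2.4. Fix $\tau>0$ such that the closed $8\tau$-neighbourhood of $K$ lies in $O$. Choose finite sets $Q_1\subset Q_2\subset\dots\subset V$ whose union contains a dense subset of every disk of $\mathcal D$.

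For $m\ge1$ apply Proposition \ref{p4} with $Q=Q_m$ and $\eta=1/m$. Let $\Gamma_m$ be the union of the resulting sets $\G_0,\dots,\G_m$, and put $L_m:=\bigcup_{\gamma\in\Gamma_m}\gamma(P)$. Lemma \ref{l1} gives an admissible $f_m$ with
$$
\dist(f_m,K)<6\tau\ \text{ on }\oX,\qquad |f_m\circ\gamma-F_0|<6\tau\ \text{ on }P\ \text{ for }\gamma\in\Gamma_m .
$$

We first assemble the maps $f_m$ into one. We choose $r_m\in(0,1)$ successively, and set $\lambda_m:=\Phi_{r_m}^{-1}$ and $S_m:=f_m\circ\Phi_{r_m}$. Each $S_m$ vanishes at $v$. So
$$
W_m:=\Big\{x\in\oX:|x-v|<\frac1m,\ \sum_{l<m}|S_l(x)|<\tau\Big\}\setminus\bigcup_{l<m}\lambda_l(L_l)
$$
is an open neighbourhood of $v$ in $\oX$. By Lemma \ref{l2}(c) with $J=\Xi=\{1\}$, we can choose $r_m$ so that $|S_m|\le2^{-m}\tau$ outside $W_m$ and $\lambda_m(L_m)\subset W_m$.

The series $F:=\sum_mS_m$ converges uniformly on compact subsets of $\oX\setminus\{v\}$. By (2), $\dist(F,K)\le8\tau$, and so $F(X)\subset\subset O$. On $\lambda_m(L_m)$ we have $|F-S_m|\le2\tau$. Therefore
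\begin{equation}\label{e9}
|F\circ\gamma-F_0|\le8\tau\ \text{ on }P\quad\text{for all }\gamma\in\Gamma:=\bigcup_m\lambda_m\Gamma_m .
\end{equation}

We regard the elements of $\Gamma$ as maps from $X$ to $cl(X)$. Let $\mathcal E$ be the closure of $\Gamma$ in the compact space $cl(X)^X$ with the product topology. If $\Psi\in\mathcal E$ and $g\in H^\infty(X)$, then $\hat g\circ\Psi$ is a pointwise limit of a uniformly bounded net of holomorphic functions, and so is holomorphic. In particular, $\Psi$ is continuous. Let us prove that
\begin{itemize}
\item[(*)] {\em some $\Psi\in\mathcal E$ is constant on $bP$.}
\end{itemize}

For $g\in H^\infty(X)$ the set of $\Psi\in\mathcal E$ for which $\hat g\circ\Psi$ is constant on $bP$ is closed. The functions $\hat g$ separate the points of $cl(X)$. By compactness it is therefore enough to find, for each finite tuple $G\in H^\infty(X)^M$ with $\|G\|\le1$, an element $\Psi\in\mathcal E$ such that $\hat G\circ\Psi$ is constant on $bP$.

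By Corollary \ref{c5}, applied to $G\circ\lambda_m$, there are $\gamma_m\in\lambda_m\Gamma_m$ with
$$|G(\gamma_m(x))|\le|G(\gamma_m(0))|+2/m,\qquad x\in Q_m .$$
Let $\Psi$ be a cluster point of the sequence $(\gamma_m)$, and put $H:=\hat G\circ\Psi$. Then $|H|\le|H(0)|$ on $\bigcup_mQ_m$, and hence on $V$. Suppose that $H$ takes the value $H(0)$ at a point of a disk $D\in\mathcal D$. Then $|H|$ attains its maximum on $D$. Since the norm is Euclidean, the maximum principle gives $H\equiv H(0)$ on $D$. Starting from $\Delta_0$ and using Proposition \ref{p3}(c), we obtain $H\equiv H(0)$ on $V$, and then on $bP$. This proves (*).

For $\Psi$ as in (*), the restriction $\Psi|_P$ induces a continuous map $\beta:S^n=P/bP\to cl(X)$. By (\ref{e9}), $|\hat F\circ\Psi-F_0|\le8\tau$ on $P$. Both maps are constant on $bP$. So the linear homotopy between them descends to $P/bP$, and it stays in $O$. By Proposition \ref{p3}(b), $\hat F\circ\beta$ is homotopic to $\alpha$.\eop

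{\bf 3.2. Proof of Theorem \ref{t1}.} Let $O$ be the open set of complex $2\times2$ matrices having one eigenvalue in each of the disks $|z|<1/2$ and $|z-1|<1/2$. The Riesz projection for the second eigenvalue is a holomorphic retraction $\varrho$ of $O$ onto the set of idempotents of rank one. Let $\alpha$ send a point of $S^2=\Co{\mathbb P}^1$ to the orthogonal projection onto the corresponding line. Take $F$ and $\beta$ from Theorem \ref{t3} with $k=2$.

Then $E:=\varrho\circ F$ is an idempotent matrix over $H^\infty(X)$, and $\hat E=\varrho\circ\hat F$ on $cl(X)$. So $\hat E\circ\beta$ is homotopic to $\alpha$ through maps into the idempotents of rank one. Its range is therefore isomorphic to the tautological line bundle on $S^2$, which is nontrivial.

Suppose that the range of $E$ is a free module of rank $r$. Then there are matrices $w$, $w'$ over $H^\infty(X)$, of sizes $2\times r$ and $r\times2$, with $ww'=E$ and $w'w=I_r$. Evaluation at a point gives $r=1$. So $\hat w\circ\beta$ is a nowhere vanishing section of the range of $\hat E\circ\beta$, a contradiction.\eop

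{\bf 3.3. Proof of Theorem \ref{t2}.} Let $O:=\{(a,b)\in\Co^3\times\Co^3:a\cdot b\ne0\}$, and let $\alpha(a):=(a,\bar a)$ for $a\in S^5\subset\Co^3$. Take $F=(f,f')$ and $\beta$ from Theorem \ref{t3} with $k=5$. The function $f\cdot f'$ is bounded away from zero. So $g:=f'/(f\cdot f')$ has entries in $H^\infty(X)$, and $f\cdot g\equiv1$.

Suppose that $f$ is a column, say the first one, of $B\in GL_3(H^\infty(X))$. The first column of $\hat B\circ\beta:S^5\to GL_3(\Co)$ is homotopic in $\Co^3\setminus\{0\}$ to the inclusion of $S^5$. Applying the Gram--Schmidt process, we see that the first homomorphism in the exact sequence
$$\pi_5(U(3))\to\pi_5(S^5)\to\pi_4(U(2))\to\pi_4(U(3))$$
of the fibration $U(3)\to S^5$ is onto. So the last one is injective. This is impossible, because $\pi_4(U(2))\cong\pi_4(S^3)\cong\Z/2$ and $\pi_4(U(3))=0$, see, e.g., [Hu].\eop

{\bf 3.4. Proof of Corollary \ref{c4}.} (a) Apply Theorem \ref{t3} to the inclusion of the real unit sphere $S^k$ in $O:=\{w\in\Co^{k+1}:|w\cdot w-1|<1/2\}$. Characters have norm one, so $|\hat F\cdot\hat F-1|\le1/2$ on all of $\M(X)$. The inequality $\re(w\cdot w)>0$ implies $\re w\ne0$. Hence $\re\hat F/|\re\hat F|$ maps $\M(X)$ to $S^k$, and its composition with $\beta$ is homotopic to the identity.

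(b) Apply Theorem \ref{t3} to the inclusion $\alpha$ of $S^3=SU(2)$ in $O:=GL_2(\Co)$. Let $B$ be obtained from $F$ by dividing the first column by $\det F$. Then $B\in SL_2(H^\infty(X))$, and $\hat B\circ\beta$ is homotopic to $\alpha$. A path from $B\oplus I_m$ to the identity in $GL_{m+2}(H^\infty(X))$ would make $\alpha\oplus I_m$ null-homotopic. But this map generates $\pi_3(GL_{m+2}(\Co))\cong\Z$.\eop

{\bf 3.5. Proof of Proposition \ref{p5}.} Setting the other variables equal to zero, we may assume $n=2$. Let $\alpha:\R^2\to S^2\subset\R^3$ be a smooth $\Z^2$-periodic map of degree one on the torus, and define $U$ by (\ref{e4}). Its entries belong to $H^\infty_\R(\Di^2)$, and $|U(s)-\alpha(\varepsilon\re s)|\le C\varepsilon$. Fix a small $\varepsilon$. Then $|U\cdot U-1|<1/2$, so the column $U$ is left invertible over $H^\infty_\R(\Di^2)$. Also, the map $u:=U/|U|:\R^2\to S^2$ is $\varepsilon^{-1}\Z^2$-periodic and has degree one on the corresponding torus.

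Suppose that $U$ is the first column of $B\in GL_3(H^\infty_\R(\Di^2))$. On $\R^2$ the matrix $B$ takes values in a compact subset of $GL_3(\R)$. By the Cauchy estimates it has bounded derivatives there in the coordinates $s$. The Gram--Schmidt process gives a map $\tilde u:\R^2\to O(3)$ with bounded derivatives and with first column $u$.

Let $\omega$ be the area form of $S^2$. Since $H^2(O(3),\R)=0$, the pullback of $\omega$ to $O(3)$ under the first column map equals $d\vartheta$ for a smooth $1$-form $\vartheta$. For the square $C_m:=[0,m/\varepsilon]^2$ Stokes' theorem gives
$$
4\pi m^2=\int_{C_m}u^*\omega=\int_{\partial C_m}\tilde u^*\vartheta\le Cm,\qquad m=1,2,\dots,
$$
which is impossible.\eop

\end{document}
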